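\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[ruled]{algorithm2e}
\newcommand{\calG}{\mathcal{G}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Tight Additive Guarantees for Impartial Selection\\ without Spoilers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mechanism that selects one member of a group is impartial if no member's nominations affect whether that member is selected. Cembrano, Fischer, Hannon, and Klimm gave a deterministic impartial mechanism that loses $O(n^{(1+\kappa)/2})$ nominations against the best choice when each of $n$ individuals casts $O(n^\kappa)$ nominations, and asked how far this is from optimal. We answer the question for mechanisms that, like theirs, are spoiler-free: nominations for a new candidate who does not vote cannot make a third individual win. With up to $k$ nominations per individual, every such mechanism loses more than $\sqrt{kn}-(k+3)/2$ in the worst case, so their bound is tight in this class for every $\kappa\in[0,1]$. For a single nomination we give a new mechanism with loss at most $\sqrt n+\log_2 n$, which matches the lower bound including its leading constant. We also study ballots that approve of almost everyone and withhold a total weight of at most $k$. Here no further axiom is needed, and the optimal guarantee is exactly $\sum_{j=1}^{n-1}\min\{1,k/j\}$. The optimal guarantee for $k$ nominations without the spoiler axiom is not determined in this paper.
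\end{abstract}

\section{Introduction}

When a group awards a prize or an office to one of its own members, the voters are also the candidates. A voter with a chance of winning may then be tempted to withhold support from a rival. \citet{holzman2013} and \citet{alon2011} proposed to remove this temptation by design. They represent nominations as the edges of a directed graph, and call a selection mechanism \emph{impartial} if the outgoing edges of a vertex never affect whether it is selected.

Impartial mechanisms cannot always select a vertex of maximum indegree. Following \citet{caragiannis2022}, we measure their quality by the largest possible difference between the maximum indegree and the indegree of the selected vertex. For $n$ vertices and outdegrees $O(n^\kappa)$, the deterministic \emph{twin threshold mechanism} of \citet{cembrano2022} keeps this difference at $O(n^{(1+\kappa)/2})$. For outdegree one their bound is $\sqrt{7.25n}$. The same paper gives lower bounds of $k$ for outdegree $k$, and of $3$ for outdegree one and $n\ge10$. It names the gap for outdegree one as its main open question.

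The twin threshold mechanism has a second desirable property. Suppose that an individual who does not vote, and whom nobody had nominated, receives some nominations. This newcomer may win, but cannot hand the victory to someone else. We call mechanisms with this property \emph{spoiler-free}. Plurality and approval voting with a fixed tie-breaking order are spoiler-free, and so is the supermajority rule. It is thus natural to ask what impartiality costs if this property is to be kept.

\subsection{Our Contribution}

We determine this cost up to a constant factor for every bound on the outdegrees, and up to a lower-order term for outdegree one.

We begin with a new mechanism for outdegree one. It is impartial and spoiler-free, runs in polynomial time, and has an additive guarantee of $\sqrt n+\log_2 n$ (Theorem~\ref{thm:ub}). For $n=1000$ it loses at most $41$ nominations, compared with the bound of $81$ that \citet{cembrano2022} report for their best choice of thresholds. The mechanism needs only one threshold. It deletes the outgoing edges of a set of vertices that is defined by a fixed-point condition, and a logarithmic discount on indegrees ensures that there is a greatest such set.

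Our main result is that every impartial and spoiler-free mechanism for outdegree $k$ loses more than $\sqrt{kn}-(k+3)/2$ on some graph (Theorem~\ref{thm:lb}). Among spoiler-free mechanisms, the exponent $(1+\kappa)/2$ is therefore optimal for every $\kappa$, and the optimal guarantee for outdegree one is $(1+o(1))\sqrt n$. Any improvement of the exponent must let a losing candidate who does not vote make another candidate win.

We finally turn to very dense graphs, where each vertex vetoes at most $k$ others and nominates the rest. If vetoes are divisible, the optimal guarantee among all impartial mechanisms is exactly $\sum_{j=1}^{n-1}\min\{1,k/j\}$, and a simple elimination procedure attains it (Theorem~\ref{thm:veto}). For $k=n-1$ this is the bound of $n-1$ that \citet{cembrano2022} proved for approval ballots. For indivisible vetoes we determine the optimal guarantee up to a logarithmic factor, and exactly when $k=1$ (Theorem~\ref{thm:veto-int}).

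These results fall short of the question as \citet{cembrano2022} posed it, which concerns all deterministic impartial mechanisms. Theorem~\ref{thm:lb} makes no claim about mechanisms that admit spoilers. Its proof also uses abstentions, so it does not cover the setting in which everyone must vote.

\subsection{Related Work}

\citet{holzman2013} and \citet{alon2011} showed that deterministic impartial mechanisms approximate the maximum indegree poorly in the multiplicative sense. Randomization helps: \citet{fischer2015} obtained the optimal factor of $2$, and \citet{bousquet2014} a factor that tends to $1$ as the maximum indegree grows. Additive guarantees were introduced by \citet{caragiannis2022}, and \citet{mackenzie2020} characterized supermajority rules axiomatically. Constant additive guarantees for bounded outdegree are possible if the number of winners may vary \citep{tamura2014,cembrano2023}.

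Spoiler-freeness is a weak form of the contraction consistency of \citet{chernoff1954}. It is close in spirit to the candidate stability of \citet{dutta2001}, which rules out that a losing candidate changes the outcome by withdrawing. We require it only for candidates who cast no nominations.

Deleting the outgoing edges of vertices above a threshold is the idea behind the mechanism of \citet{cembrano2022}. Our fixed-point condition is a threshold version of the stable sets of \citet{vonneumann1944}, known in graph theory as kernels. The discount uses the doubling of subtree sizes familiar from heavy-path decompositions \citep{sleator1983}. For vetoes, the mechanism reads only the ballots of eliminated vertices, like the permutation mechanism of \citet{fischer2015}, and its analysis is the averaging argument for the cup-emptying game of \citet{dietz1987}. The matching lower bound adapts the ordered partitions and the parity argument of \citet{cembrano2022}.

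\section{Preliminaries}

Let $N=[n]=\{1,\dots,n\}$, and let $\calG_n(k)$ be the set of loopless directed graphs on $N$ with all outdegrees at most $k$. For a graph $G$ and a vertex $v$, we write $N^-(v,G)$ for the set of in-neighbors of $v$, $\delta^-(v,G)$ for their number, and $\Delta(G)$ for the maximum indegree. A vertex is \emph{isolated} if it has neither incoming nor outgoing edges. For $K\subseteq N$, let $G-K$ be the graph on $N$ obtained by deleting the \emph{outgoing edges} of the vertices in $K$.

A \emph{selection mechanism} on a class of graphs maps each graph $G$ in the class to a set $f(G)\subseteq N$ with $|f(G)|\le1$. It is
\begin{itemize}
\item \emph{impartial} if $f(G)\cap\{v\}=f(G')\cap\{v\}$ whenever $G-\{v\}=G'-\{v\}$;
\item \emph{$\alpha$-additive} if $\Delta(G)-\sum_{v\in f(G)}\delta^-(v,G)\le\alpha$ for every $G$;
\item \emph{spoiler-free} if $f(G')\subseteq f(G)\cup\{u\}$ whenever $u$ is isolated in $G$ and $G'$ arises from $G$ by adding edges that end in $u$.
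\end{itemize}
All graphs in these definitions range over the given class. The first two definitions are those of \citet{cembrano2022}. In particular, selecting no vertex incurs a loss of $\Delta(G)$.

\section{Deletion of Nominations via Kernels}

Fix a threshold $T$, and suppose that a set $K$ consists exactly of the vertices with at least $T$ nominations from outside $K$. This condition does not involve the outgoing edges of the members of $K$, so it is tempting to select the member with the most outside nominations. The difficulty is that there may be competing sets. If $u$ and $v$ nominate each other and each has $T-1$ further nominations, then both $\{u\}$ and $\{v\}$ satisfy the condition. Whichever we choose, the other vertex could win by abstaining.

We resolve such conflicts by discounting nominations from vertices with many ancestors. A nomination will be decisive only if the nominating vertex has fewer ancestors than the rest of the nominee's support, and this cannot hold all the way around a cycle.

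\begin{theorem}\label{thm:ub}
For every $n$ there is an impartial, spoiler-free, and $(\sqrt n+\log_2 n)$-additive mechanism on $\calG_n(1)$. It can be computed in polynomial time.
\end{theorem}

For $H\in\calG_n(1)$, let $s(u,H)$ be the number of vertices with a directed path to $u$, including $u$ itself. Define the \emph{discounted indegree} of a vertex $v$ by
\[
\sigma(v,H)=\max_{U\subseteq N^-(v,H)}\phi_H(U),\qquad\text{where}\quad
\phi_H(U)=|U|-\Big\lfloor\log_2\Big(1+\sum_{u\in U}s(u,H)\Big)\Big\rfloor .
\]
For an integer $T\ge1$, call $K\subseteq N$ a \emph{kernel} of $G$ if
\[
K=\{v\in N:\sigma(v,G-K)\ge T\}.
\]
We will see that every graph in $\calG_n(1)$ has a kernel $K(G)$ that contains all other kernels. The mechanism is given in Algorithm~\ref{alg:kernel}.

\begin{algorithm}[t]
\SetAlgoNoLine
\KwIn{Graph $G\in\calG_n(1)$.}
\KwOut{Set of at most one selected vertex.}
$K\gets K(G)$, the greatest kernel of $G$\;
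\lIf{$K=\emptyset$}{\Return $\emptyset$}
$v\gets$ the vertex in $K$ for which $(\delta^-(v,G-K),v)$ is lexicographically largest\;
\Return $\{v\}$
\caption{Kernel mechanism with threshold $T$}
\label{alg:kernel}
\end{algorithm}

The first lemma shows that the discount is small, and that only vertices with few ancestors can be decisive.

\begin{lemma}\label{lem:discount}
Let $H\in\calG_n(1)$ and $v\in N$.
\begin{enumerate}
\item[(i)] We have $\sigma(v,H)\ge\delta^-(v,H)-\lfloor\log_2 n\rfloor-1$. If $\sigma(v,H)\ge T\ge 1$, then $\delta^-(v,H)\ge T+1$.
\item[(ii)] If $p\in U\subseteq N^-(v,H)$ and $\phi_H(U)>\phi_H(U\setminus\{p\})$, then $s(p,H)<1+\sum_{u\in U\setminus\{p\}}s(u,H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since outdegrees are at most one, at most one in-neighbor of $v$ lies on a cycle. Let $U$ be the set of the other in-neighbors. No vertex of $U$ is reachable from $v$. No vertex reaches two vertices of $U$ either, because its unique walk would pass through $v$ between them. Hence $1+\sum_{u\in U}s(u,H)\le n$, which gives the first claim of~(i). The second holds because $\phi_H(\emptyset)=0$ and $\phi_H(U)\le|U|-1$ for every nonempty $U$.

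For~(ii), let $a=1+\sum_{u\in U\setminus\{p\}}s(u,H)$. If $s(p,H)\ge a$, then $\lfloor\log_2(a+s(p,H))\rfloor\ge\lfloor\log_2a\rfloor+1$, and so $\phi_H(U)\le\phi_H(U\setminus\{p\})$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Every $G\in\calG_n(1)$ has a kernel $K(G)$ that contains every kernel of $G$. It can be computed in polynomial time.
\end{lemma}

\begin{proof}
The cycles of $G$ are disjoint, and no edge leaves a cycle. If $v$ is not on a cycle, then $\sigma(v,G-K)$ depends only on which of the proper ancestors of $v$ belong to $K$, and none of these is on a cycle. By induction along a topological order, the kernel condition therefore determines a unique set $K_0$ of members outside the cycles.

For a cycle with vertex set $Z$, call $X\subseteq Z$ \emph{admissible} if
\[
X=\{v\in Z:\sigma(v,G-(K_0\cup X))\ge T\}.
\]
No cycle is reachable from another, so the kernels of $G$ are exactly the unions of $K_0$ with one admissible set for each cycle. It suffices to show that each cycle has an admissible set, and that it has at most one nonempty admissible set.

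Fix $Z$. For $v\in Z$ let $A(v)=N^-(v,G)\setminus(Z\cup K_0)$ and
\[
h(v)=1+\sum_{u\in A(v)}s(u,G-K_0).
\]
Call $v$ \emph{strong} if $\phi_{G-K_0}(U)\ge T$ for some $U\subseteq A(v)$. The sizes in these definitions do not change when outgoing edges of vertices in $Z$ are deleted. A strong vertex thus belongs to every admissible set.

For $X\subseteq Z$ and $v\in Z$, walk backwards along the cycle from the predecessor $p$ of $v$. Let $P_X(v)$ be the set of vertices met before the first vertex of $X$, so that $P_X(v)=\emptyset$ if $p\in X$, and $P_\emptyset(v)=Z$. In $G-(K_0\cup X)$, the vertex $p$ is an in-neighbor of $v$ exactly if $P_X(v)\ne\emptyset$, and its size is then $\sum_{x\in P_X(v)}h(x)$. Hence $\sigma(v,G-(K_0\cup X))$ depends on $X$ only through $P_X(v)$. Moreover,
\begin{equation}\label{eq:light}
\text{if $v$ is not strong and }\sigma(v,G-(K_0\cup X))\ge T,\quad\text{then}\quad\sum_{x\in P_X(v)}h(x)<h(v).
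\end{equation}
Indeed, a set $U$ of value at least $T$ must contain $p$, and $U\setminus\{p\}\subseteq A(v)$ has value below $T$. So~\eqref{eq:light} follows from Lemma~\ref{lem:discount}(ii).

We first show existence. If no vertex of $Z$ is strong, then $\emptyset$ is admissible by~\eqref{eq:light}, because $v\in P_\emptyset(v)$. If $z$ is strong, put $z$ into $X$ and sweep once around the cycle, starting after $z$. Add a vertex to $X$ exactly if its discounted indegree is at least $T$. This test depends only on earlier decisions, since every backward walk stops at $z$ at the latest. The result is admissible.

The same sweep shows that an admissible set is determined by any one of its elements. Two distinct nonempty admissible sets $X$ and $Y$ would therefore be disjoint, and none of their elements would be strong. List the elements of $X\cup Y$ in cyclic order and split the list into maximal runs of elements of the same set. Let $v_1,\dots,v_m$ be the first vertices of these runs, where $m\ge2$ and indices are taken modulo $m$. If $v_i\in X$, then the preceding run lies in $Y$, so $v_{i-1}\in P_X(v_i)$. By~\eqref{eq:light}, $h(v_{i-1})<h(v_i)$. The same holds if $v_i\in Y$. These inequalities cannot all hold around the cycle, a contradiction.

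Finally, $\sigma$ is computed by sorting the in-neighbors by size and comparing the values of all prefixes. The nonempty admissible set of a cycle, if there is one, is found by running the sweep from each vertex and testing the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
The case $n=1$ is trivial. For $n\ge2$, let $f$ be the kernel mechanism with $T=\lceil\sqrt n\,\rceil-1\ge1$. It runs in polynomial time by Lemma~\ref{lem:kernel}.

To prove impartiality, suppose that $f(G)=\{v\}$ and $G'-\{v\}=G-\{v\}$. Since $v\in K(G)$, we have $G'-K(G)=G-K(G)$. Thus $K(G)$ is a kernel of $G'$, and $K(G)\subseteq K(G')$. In particular $v\in K(G')$, and the same argument gives the reverse inclusion. Both runs of the mechanism use the same kernel and the same remaining graph, so $f(G')=\{v\}$.

Next, let $u$ be isolated in $G$ and let $G'$ arise by adding edges into $u$. The vertex $u$ has no outgoing edge, so no path to another vertex uses a new edge. For every $K\subseteq N$ and $v\ne u$, the indegree and the discounted indegree of $v$ are therefore the same in $G'-K$ and in $G-(K\setminus\{u\})$. No kernel of $G$ contains $u$, and $G'-K$ does not depend on whether $u\in K$. It follows that $K\mapsto K\setminus\{u\}$ is a bijection from the kernels of $G'$ to those of $G$, and that $K(G')\setminus\{u\}=K(G)$. A vertex other than $u$ that is selected in $G'$ is thus also selected in $G$, so $f$ is spoiler-free.

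For the additive guarantee, let $K=K(G)$ and $\ell=\lfloor\log_2n\rfloor$. By Lemma~\ref{lem:discount}(i), vertices outside $K$ have indegree at most $T+\ell$ in $G-K$, and vertices in $K$ have indegree at least $T+1$. If $K=\emptyset$, then $\Delta(G)\le T+\ell<\sqrt n+\log_2n$. Otherwise let $v$ be the selected vertex. Every vertex has indegree at most $\delta^-(v,G-K)+\ell$ in $G-K$. The graph $G$ has at most $n$ edges, so $|K|\le n/(T+1)\le\sqrt n$. At most $|K|$ edges were deleted, and hence
\[
\Delta(G)\le\delta^-(v,G-K)+\ell+|K|\le\delta^-(v,G)+\log_2n+\sqrt n.\qedhere
\]
\end{proof}

\section{A Tight Impossibility Result for Spoiler-Free Mechanisms}

We now show that the leading term in Theorem~\ref{thm:ub} cannot be improved by a spoiler-free mechanism. The lower bound holds for all outdegrees.

\begin{theorem}\label{thm:lb}
Let $n\ge2$ and $k\in[n-1]$. If $f$ is impartial, spoiler-free, and $\alpha$-additive on $\calG_n(k)$, then
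\[
\alpha>\sqrt{kn}-\frac{k+3}{2}.
\]
\end{theorem}

The proof lets candidates enter one at a time, each with the same number of nominations. We order them so that each wins on entry. The current winner then nominates a fixed vertex $w$. By impartiality this nomination does not make $w$ win, and by spoiler-freeness the next entry does not either. The indegree of $w$ therefore keeps growing while that of the winner stays the same.

Suppose for contradiction that $f$ is as in the theorem and $\alpha\le\sqrt{kn}-(k+3)/2$. Let $t=\lfloor\alpha\rfloor+1$, so that $\alpha<t\le\sqrt{kn}-(k+1)/2$. By the inequality of arithmetic and geometric means,
\[
(t+1)(t+k)\le\Big(t+\frac{k+1}{2}\Big)^2\le kn
\qquad\text{and}\qquad
t\le\frac{n+k}{2}-\frac{k+1}{2}=\frac{n-1}{2}.
\]
Split $N$ into a set $C$ of $t+1$ \emph{candidates} and a set $L$ of $n-t-1$ \emph{voters}. The two inequalities say that $t(t+1)\le k|L|$ and $t\le|L|$. Go through $L$ cyclically, and assign the next $t$ voters to each candidate in turn. This yields sets $S_c\subseteq L$ of size $t$, for $c\in C$, such that every voter belongs to at most $k$ of them.

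For a graph $G$ and a set $Q$ of candidates that are isolated in $G$, let $G+Q$ be the graph obtained by adding the edges $S_c\times\{c\}$ for all $c\in Q$. In every graph below, a voter nominates only candidates to which it is assigned, and a candidate casts at most one nomination. All these graphs thus belong to $\calG_n(k)$. Since $t>\alpha$, the mechanism selects a vertex of positive indegree in $G+Q$ whenever $Q\ne\emptyset$.

The following lemma identifies the candidate that should enter next.

\begin{lemma}\label{lem:weakest}
Let $R\subseteq C$ be a nonempty set of candidates that are isolated in $G$, and suppose that $f(G+\{c\})=\{c\}$ for all $c\in R$. Then there is $v\in R$ such that $f(G+\{v,c\})=\{c\}$ for all $c\in R\setminus\{v\}$.
\end{lemma}

\begin{proof}
For nonempty $Q\subseteq R$, let $x(Q)$ be the vertex selected in $G+Q$. Any $c\in Q$ is isolated in $G+(Q\setminus\{c\})$. By spoiler-freeness, if $c\ne x(Q)$, then $x(Q)$ is also selected in $G+(Q\setminus\{c\})$. We may thus remove candidates other than $x(Q)$ one at a time without changing the outcome.

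If $x(Q)\notin Q$, this shows that $x(Q)$ is selected in $G+\{c\}$ for $c\in Q$, contrary to the hypothesis. Hence $x(Q)\in Q$, and $x(Q)$ is selected in $G+\{x(Q),c\}$ for all $c\in Q$. Now list $R$ as $c_1=x(R)$, $c_2=x(R\setminus\{c_1\})$, and so on. The last candidate in this list has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We construct graphs $G_i$ and sets $R_i\subseteq C$ such that
\begin{equation}\label{eq:invariant}
\text{every $c\in R_i$ is isolated in $G_i$ and satisfies }f(G_i+\{c\})=\{c\}.
\end{equation}
Let $G_0$ have no edges and let $R_0=C$. Then~\eqref{eq:invariant} holds, because $c$ is the only vertex of positive indegree in $G_0+\{c\}$. Let $w$ be the candidate that Lemma~\ref{lem:weakest} provides for $G_0$ and $R_0$, and set $G_1=G_0+\{w\}$ and $R_1=C\setminus\{w\}$. The lemma gives~\eqref{eq:invariant} for $i=1$.

For $i=1,\dots,t$, let $v_i$ be the candidate that Lemma~\ref{lem:weakest} provides for $G_i$ and $R_i$. Let $G_{i+1}$ be $G_i+\{v_i\}$ with the additional edge $(v_i,w)$, and let $R_{i+1}=R_i\setminus\{v_i\}$. By~\eqref{eq:invariant} and impartiality,
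\[
f(G_{i+1})=\{v_i\}.
\]
Consider $c\in R_{i+1}$, which is isolated in $G_{i+1}$. Some vertex is selected in $G_{i+1}+\{c\}$, and by spoiler-freeness it is $v_i$ or $c$. This graph differs from $G_i+\{v_i,c\}$ only in the outgoing edge of $v_i$. By the choice of $v_i$, the latter graph does not select $v_i$, and by impartiality neither does the former. So $c$ is selected, and~\eqref{eq:invariant} holds for $i+1$.

In $G_{t+1}$ the mechanism selects $v_t$, which has indegree $t$. The vertex $w$ is nominated by $S_w$ and by $v_1,\dots,v_t$, so it has indegree $2t$. The loss is $t>\alpha$, a contradiction.
\end{proof}

To see that the bound is tight, recall the twin threshold mechanism with thresholds $1\le t\le T$. It repeatedly processes the unprocessed vertex of largest current indegree, as long as that indegree is at least $t$, by deleting its outgoing edges. It then selects the vertex of largest remaining indegree, provided that this indegree is at least $T$. Ties are broken toward the greater index. \citet[Theorem~1 and its proof]{cembrano2022} showed that for $\kappa\in[0,1]$ and $k=O(n^\kappa)$ there are thresholds for which this mechanism is impartial and $O(n^{(1+\kappa)/2})$-additive on $\calG_n(k)$.

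\begin{corollary}
Let $\kappa\in[0,1]$, and let $k=\Theta(n^\kappa)$ with $k\in[n-1]$. The best additive guarantee of an impartial and spoiler-free mechanism on $\calG_n(k)$ is $\Theta(n^{(1+\kappa)/2})$. For $k=1$ it lies between $\sqrt n-2$ and $\sqrt n+\log_2n$.
\end{corollary}

\begin{proof}
The lower bounds follow from Theorem~\ref{thm:lb}, since $k\le\sqrt{kn}$. The upper bound for $k=1$ is Theorem~\ref{thm:ub}. It remains to check that the twin threshold mechanism is spoiler-free.

Let $u$ be isolated in $G$, and let $G'$ arise by adding edges into $u$. Processing $u$ deletes nothing, and the new edges affect no indegree other than that of $u$. The other vertices are therefore processed in the same order in $G$ and $G'$, and end with the same indegrees. If $v\ne u$ is selected in $G'$, it is thus also selected in $G$, where $u$ has indegree $0<T$.
\end{proof}

\section{An Exact Guarantee for Vetoes}

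So far each individual has supported few others. We now assume that each individual objects to few others, and we no longer require spoiler-freeness.

For $0<k\le n-1$, a \emph{$k$-veto profile} is a matrix $x\in[0,1]^{N\times N}$ with zero diagonal and row sums at most $k$. Row $u$ is the ballot of $u$, who gives each $v\ne u$ the grade $1-x_{uv}$. The score of $v$ is $n-1-\beta(v)$, where $\beta(v)=\sum_u x_{uv}$. Impartiality and additive guarantees are defined as before, with rows in place of outgoing edges and scores in place of indegrees. For integer $k$, the profiles with entries in $\{0,1\}$ correspond to the graphs with all outdegrees at least $n-1-k$, and scores are then indegrees.

A \emph{randomized} mechanism assigns to each profile $x$ probabilities $p_v(x)\ge0$ that sum to at most one. It is impartial if $p_v$ does not depend on row $v$. We call it \emph{surely $\alpha$-additive} if every outcome of positive probability, including the empty one, has loss at most $\alpha$. Let
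\[
\eta(n,k)=\sum_{j=1}^{n-1}\min\Big\{1,\frac kj\Big\}.
\]

\begin{theorem}\label{thm:veto}
Let $n\ge2$ and $0<k\le n-1$. Algorithm~\ref{alg:elim} is impartial and $\eta(n,k)$-additive on $k$-veto profiles. No impartial mechanism on these profiles, deterministic or randomized, is surely $\alpha$-additive for any $\alpha<\eta(n,k)$.
\end{theorem}

The algorithm does not depend on $k$, so it is optimal for all $k$ simultaneously.

\begin{algorithm}[t]
\SetAlgoNoLine
\KwIn{Veto profile $x$.}
\KwOut{Set consisting of one selected vertex.}
$S\gets N$\;
\While{$|S|>1$}{
remove from $S$ the vertex $v$ for which $\big(\sum_{u\notin S}x_{uv},\,v\big)$ is lexicographically largest\;
}
\Return $S$
\caption{Iterated elimination}
\label{alg:elim}
\end{algorithm}

\begin{proof}
The algorithm reads only the ballots of eliminated vertices. If the selected vertex changes its ballot, the run is unchanged, so the mechanism is impartial.

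Let $b_j$ be the average of $\sum_{u\notin S}x_{uv}$ over $v\in S$ at the time when $|S|=j$, so that $b_n=0$. Removing a vertex with the largest value does not increase the average. The ballot of that vertex then adds a total of at most $\min\{j,k\}$ to the $j$ remaining vertices. Hence $b_j\le b_{j+1}+\min\{1,k/j\}$. The selected vertex $v$ has $\beta(v)=b_1\le\eta(n,k)$, which bounds the loss.

For the lower bound, let $\pi=(B_1,\dots,B_r)$ be an ordered partition of $N$ into $r=r(\pi)$ nonempty blocks, and let $P_i=B_1\cup\dots\cup B_{i-1}$. Define a $k$-veto profile by
\[
x^\pi_{uv}=\min\{1,k/|P_i|\}\qquad\text{for $u\in B_i$ and $v\in P_i$,}
\]
with all other entries zero. The vertices in $B_r$ receive no vetoes and have score $n-1$. If $B_1=\{v\}$, then
\[
\beta(v)=\sum_{i=2}^r|B_i|\min\Big\{1,\frac{k}{|P_i|}\Big\}
\ge\sum_{i=2}^r\ \sum_{j=|P_i|}^{|P_i|+|B_i|-1}\min\Big\{1,\frac kj\Big\}=\eta(n,k).
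\]
Suppose that $p$ is impartial and surely $\alpha$-additive with $\alpha<\eta(n,k)$. Since $\eta(n,k)\le n-1$, it follows that
\begin{equation}\label{eq:veto}
\sum_{v\in N}p_v(x^\pi)=1\quad\text{for all }\pi,\qquad\text{and}\qquad p_v(x^\pi)=0\quad\text{if }B_1=\{v\}.
\end{equation}

Fix $v$, and pair up the ordered partitions with $B_1\ne\{v\}$ as follows. If $\{v\}$ is a block, merge it with the preceding block. Otherwise, move $v$ into a new block immediately after its current one. These operations are inverse to each other and change $r(\pi)$ by one. For each $u\ne v$ they preserve the set of vertices in blocks strictly before that of $u$, so they change only the ballot of $v$. Impartiality and~\eqref{eq:veto} now give
\[
\sum_\pi(-1)^{r(\pi)}p_v(x^\pi)=0.
\]
Summing over $v$ shows that $e_n:=\sum_\pi(-1)^{r(\pi)}$ is zero. But in $e_n$ the same pairing cancels all partitions except those with $B_1=\{v\}$, so $e_n=-e_{n-1}$. As $e_1=-1$, we have $e_n=(-1)^n$, a contradiction.
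\end{proof}

The lower bound uses fractional vetoes. For graphs the same method leaves a logarithmic gap, which disappears for a single veto.

\begin{theorem}\label{thm:veto-int}
Let $n\ge4$ and $k\in[n-1]$. On graphs with all outdegrees at least $n-1-k$, the best additive guarantee of an impartial mechanism lies between $\min\{k,\lfloor n/2\rfloor-1\}$ and $k(1+\ln(n/k))$. For $k=1$ it is exactly $1$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:veto}, because $\eta(n,k)\le k+k\ln(n/k)$. For $k=1$, consider Algorithm~\ref{alg:elim}. At all times at most one veto of an eliminated vertex points into $S$: if there is such a veto, its target is eliminated next, and each elimination reveals at most one new veto. The selected vertex thus has $\beta\le1$.

For the lower bound, let $m=\min\{k,\lfloor n/2\rfloor-1\}\ge1$, and fix a set $M$ of $m+1$ vertices. There are at least $m+1$ other vertices. Arrange these on a circle and let each veto the next $m$, so that each receives exactly $m$ vetoes. For an ordered partition of $M$, let each vertex of $M$ veto all vertices in strictly earlier blocks. These are at most $m\le k$ vertices.

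The vertices of the last block receive no vetoes, and a vertex that forms the first block by itself receives $m$. A mechanism with loss below $m$ must therefore select a vertex of $M$, and it cannot select one that forms the first block by itself. This is~\eqref{eq:veto} with $M$ in place of $N$, and the pairing argument again gives a contradiction.
\end{proof}

\end{document}
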